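\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\defemph}[1]{\textsc{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\slg}{\operatorname{SL}_2(\CC)}
\newcommand{\U}{\mathcal O}
\newcommand{\Sm}{\mathcal S}
\newcommand{\F}{\widetilde F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\J}{\mathrm J}
\newcommand{\T}{\mathrm T}
\newcommand{\mt}{\mathbf t}
\newcommand{\md}{\mathbf d}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\title{$\slg$-holonomy invariants and torsion\\ from three matrix relations}
\author{Claude}
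\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum $\mathfrak{sl}_2$ at a $2N$th root of unity produces invariants of links whose complements carry a representation into $\slg$. McPhail-Snyder constructed such an invariant $\J_N$, defined up to a $2N$th root of unity, and a double $\T_N$ with no ambiguity. He proved that $\T_2$ is the twisted Reidemeister torsion.

We give short proofs of these results, starting from three relations between triangular $2\times2$ matrices. The phase of $\J_N$ is fixed by a determinant on one weight space, so quantum dilogarithms are not needed. For $N=2$ we lift the three relations to affine maps, which turns the braiding into Fox calculus. The torsion theorem then follows from a trace identity and one row operation.
\end{abstract}

\section*{Introduction}

\subsection*{Background and motivation}

A \defemph{holonomy invariant} depends on a link $L$ and on the conjugacy class of a representation $\rho:\pi_1(S^3\setminus L)\to\slg$. The twisted Reidemeister torsion is a classical example. Quantum examples were proposed by Kashaev and Reshetikhin \cite{KR05} and constructed, up to an $N^2$th root of unity, by Blanchet, Geer, Patureau-Mirand and Reshetikhin \cite{BGPR}.

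McPhail-Snyder \cite{M21} reduced the ambiguity to a $2N$th root of unity by computing the braiding in terms of cyclic quantum dilogarithms. He also showed that the classical example is the double of the quantum one at $N=2$. That proof, given also in \cite{M22}, uses Schur--Weyl dualities for the quantum group, its mirror and their product, together with a computation of multiplicity spaces. Our aim is to reach the same conclusions without this machinery.

\subsection*{Statement of results}

Fix $N\ge2$, put $\xi=e^{\pi i/N}$, and let $\Gamma$ be the group generated by $\xi$. Define the polynomial $\Cb$ by $\Cb(t+t^{-1})=t^N+t^{-N}$.

An \defemph{admissible link} is an oriented link $L$ with a representation $\rho$ and a \defemph{label} $\omega\in\CC$ on each component, such that
\[
\Cb(\omega)=-\tr\rho(\text{meridian}),\qquad \Cb'(\omega)\neq0 .
\]
The admissible links of \cite{M21} are included: a fractional eigenvalue $\mu$ gives the label $\omega=\xi\mu+(\xi\mu)^{-1}$. We do not need to assume that $\rho$ is completely reducible. For $N=2$ we have $\omega^2=\det(1-\rho(\text{meridian}))$, so the condition is that no meridian has eigenvalue $1$.

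To compute the invariants, we write $L$ as a closed braid and conjugate $\rho$ into general position. The braid then acts by an operator $X$ on a tensor product of $N$-dimensional modules. We set
\begin{equation}\label{eq:def}
\J_N(L)=\mt(X),\qquad \T_N(L)=\mt(X)\,\mt(X^{-1}),
\end{equation}
where $\mt$ is the modified trace. Section \ref{sec:compare} checks that these are the invariants of \cite{M21}.

\begin{bigthm}\label{thm:inv}
The values $\J_N(L)\in\CC/\Gamma$ and $\T_N(L)\in\CC$ are isotopy invariants of admissible links. They require no framing and depend only on the conjugacy class of $\rho$. If $\overline L$ is the mirror image of $L$, then $\T_N(\overline L)=\T_N(L)$, and $\T_N(L)=\J_N(L)\J_N(\overline L)$ up to $\Gamma$.
\end{bigthm}

\begin{bigthm}\label{thm:torsion}
For $N=2$ and every admissible link, $\T_2(L)$ is the Reidemeister torsion $\tau(L,\rho)$ of the link exterior twisted by $\rho$.\footnote{As usual, the torsion is $0$ when the twisted complex is not acyclic.}
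\end{bigthm}

We take from the literature the center of the quantum group, the Kashaev--Reshetikhin automorphism, Markov's theorem, and the Fox calculus formula for the torsion. Each is stated where it is used. No result of \cite{M21} or \cite{M22} enters the proofs of the two theorems. We do not rederive the dilogarithm formulas of \cite{M21} or package the construction as a functor on tangles, since the theorems need neither.

\subsection*{Relationship to other work}

Several ingredients are borrowed. The matrices $L^\pm$ go back to \cite{FRT}. Normalizing by a determinant and arguing by continuity comes from \cite{KR04,BGPR}, changing gauge with an extra strand from \cite{BGPR}, and the use of Markov moves from \cite{GP13}. The appendix specializes an argument of \cite{BBG,Ha}. The observation that at $N=2$ the braiding acts linearly on the generators of a Clifford algebra, by a twisted Burau matrix, is due to \cite{M22}; for abelian $\rho$ compare \cite{KS}. The identity in Lemma \ref{lem:clifford} is a classical fact about spinors.

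Our contributions are the normalization on a single weight space, the monomial count in Lemma \ref{lem:slide}, and the proof of Theorem \ref{thm:torsion} through affine maps and Wada's determinant.

Later work \cite{MR25,M25} removes the phase ambiguity altogether by using dilogarithms and additional logarithmic data; see \cite{M26} for simplifications of some of its computations. We do not recover that refinement. The torsion theorem in \cite{M25} is deduced from \cite{M22}.

\subsection*{Summary of the sections}

\begin{description}
\item[Section \ref{sec:prelim}] recalls the quantum group and derives the three relations.
\item[Section \ref{sec:braids}] defines $X$ up to a scalar, which already defines $\T_N$.
\item[Section \ref{sec:inv}] fixes the scalar and proves invariance.
\item[Section \ref{sec:double}] treats mirror images and compares definitions.
\item[Section \ref{sec:torsion}] proves Theorem \ref{thm:torsion}. It can be read directly after Section \ref{sec:braids}.
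\item[Appendix \ref{sec:trace}] shows that the modified trace is cyclic.
\end{description}

\setcounter{section}{-1}
\section{Preliminaries on the quantum group}\label{sec:prelim}

\subsection{Colors and modules}

The Hopf algebra $\U$ has generators $K^{\pm1},E,F$ and relations
\[
KE=\xi^2EK,\qquad KF=\xi^{-2}FK,\qquad EF-FE=(\xi-\xi^{-1})(K-K^{-1}).
\]
We write $K_1=K\otimes1$, $E_2=1\otimes E$, and so on. With $\F=-\xi KF$ and
\[
L^+=\begin{pmatrix}K&0\\ \F&1\end{pmatrix},\qquad
L^-=\begin{pmatrix}1&E\\ 0&K\end{pmatrix},
\]
the coproduct is $\Delta(L^\pm)=L_1^\pm L_2^\pm$. The square of the antipode is conjugation by the \defemph{pivot} $\varpi=K^{1-N}$. In terms of $\F$ the last relation is
\begin{equation}\label{eq:EF}
\xi E\F-\xi^{-1}\F E=(\xi-\xi^{-1})(1-K^2).
\end{equation}
By \cite{DK}, the center is generated by $K^{\pm N}$, $E^N$, $\F^N=K^NF^N$ and $\Omega=EF+\xi^{-1}K+\xi K^{-1}$, subject to $\Cb(\Omega)=E^NF^N-K^N-K^{-N}$.

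\begin{defn}
A \defemph{color} $c=(\kappa,\epsilon,\phi,\omega)$ is a character of the center, recorded by its values on $(K^N,E^N,\F^N,\Omega)$, with $\Cb'(\omega)\ne0$. Let $A_c$ be the corresponding quotient of $\U$, and put
\[
g^+=\begin{pmatrix}\kappa&0\\ \phi&1\end{pmatrix},\qquad
g^-=\begin{pmatrix}1&\epsilon\\ 0&\kappa\end{pmatrix}.
\]
\end{defn}

The relation in the center says that $\Cb(\omega)=-\tr\big(g^+(g^-)^{-1}\big)$. Colors form a Zariski open subset of an irreducible hypersurface. Hence every nonempty Zariski open set of tuples of colors is dense and connected. All our continuity arguments rest on this.

\begin{lem}\label{lem:module}
$A_c=\End(V_c)$ for an $N$-dimensional module $V_c$. It has a basis of $K$-eigenvectors in which the action is, locally, continuous in $c$.
\end{lem}

\begin{proof}
Choose $\alpha^N=\kappa$ and put $p_j=\omega-\alpha\xi^{1-2j}-\alpha^{-1}\xi^{2j-1}$ for $j\in\mathbb Z/N$. Then $\prod_jp_j=\Cb(\omega)+\kappa+\kappa^{-1}=\epsilon\phi/\kappa$. Since $\Cb'(\omega)\ne0$, at most one factor vanishes, so we may choose $\alpha$ with $p_j\ne0$ for $j\neq0$. Define
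\[
Kv_j=\alpha\xi^{-2j}v_j,\qquad Ev_j=e_jv_{j-1},\qquad Fv_{j-1}=f_jv_j,
\]
where $(e_j,f_j)=(p_j,1)$ for $j\ne0$ and $(e_0,f_0)=(\epsilon/(p_1\cdots p_{N-1}),\,\phi/\kappa)$. As $e_jf_j=p_j$ for all $j$, this is an $A_c$-module.

Let $\pi_j\in A_c$ be the spectral idempotents of $K$. For $j\ne0$ the elements $E\pi_j$ and $F\pi_{j-1}$ have products $p_j\pi_{j-1}$ and $p_j\pi_j$, so all the $\pi_j$ are equivalent. Also $\pi_0A_c\pi_0=\CC\pi_0$, because $E^aF^a$ is a polynomial in $\Omega$ and $K^{\pm1}$. Thus $A_c$ is the algebra of $N\times N$ matrices.
\end{proof}

\subsection{The braiding}

Conjugation by the universal $R$-matrix survives at $\xi$ as a map $\mathcal R$. We write $\Sm$ for $\mathcal R$ followed by the flip.

\begin{thm}[{\cite[\S2.2, \S4.1]{KR04}; see also \cite[\S2.2, \S3.3]{MR25}}]\label{thm:KR}
There is an algebra homomorphism $\Sm$ from $\U^{\otimes2}$ to its localization at $K_2^N+\F_1^NE_2^N$ such that\footnote{In \cite{M21} the formula for $\mathcal R(K\otimes1)$ is misprinted as a formula for $\mathcal R(1\otimes K)$.}
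\[
\Sm\Delta=\Delta,\qquad \Sm(E_1)=K_1E_2,\qquad \Sm(F_2)=F_1K_2^{-1},\qquad \Sm(K_1)=K_2+\F_1E_2 .
\]
It exchanges $\Omega_1$ and $\Omega_2$ and satisfies the braid relation.
\end{thm}

\begin{lem}\label{lem:three}
The map $\Sm$ is characterized by the three relations
\begin{equation}\label{eq:three}
\Sm(L_1^+L_2^+)=L_1^+L_2^+,\qquad \Sm(L_1^-L_2^-)=L_1^-L_2^-,\qquad \Sm(L_1^-L_2^+)=L_1^+L_2^- .
\end{equation}
\end{lem}

\begin{proof}
The first two say $\Sm\Delta=\Delta$. The third reads
\begin{equation}\label{eq:mixed}
\Sm\begin{pmatrix}K_2+E_1\F_2&E_1\\ K_1\F_2&K_1\end{pmatrix}
=\begin{pmatrix}K_1&K_1E_2\\ \F_1&K_2+\F_1E_2\end{pmatrix}.
\end{equation}
The right column is given, and the lower left entry follows from $K_1\F_2=-\xi\Delta(K)F_2$. For the last entry, $K_1(K_2+E_1\F_2)=K_1K_2+\xi^2E_1\cdot K_1\F_2$ is sent to $K_1K_2+\xi^2K_1E_2\F_1=\Sm(K_1)K_1$. Conversely, the relations determine in turn the images of $E_1,K_1,K_2,\F_2,E_2,\F_1$.
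\end{proof}

\section{Colored braids}\label{sec:braids}

\subsection*{Overview}
We translate between representations of a link group and tuples of colors, and then let braids act on the modules.

\subsection{Holonomy}

The \defemph{holonomy} of a tuple of colors $(c_1,\dots,c_n)$ is $(x_1,\dots,x_n)\in\slg^n$, where $y_0=1$ and
\begin{equation}\label{eq:hol}
y_j=g_1^+\cdots g_j^+\,(g_1^-\cdots g_j^-)^{-1},\qquad x_j=y_jy_{j-1}^{-1}.
\end{equation}
Thus $x_j$ is the conjugate of $g_j^+(g_j^-)^{-1}$ by $g_1^+\cdots g_{j-1}^+$, and $(y_j)_{11}=\kappa_1\cdots\kappa_j$. By Gauss decomposition, an admissibly labeled tuple $(x_j,\omega_j)$ comes from a tuple of colors exactly when every $y_j=x_j\cdots x_1$ has nonzero upper left entry, and the colors are then unique. We call such a tuple \defemph{regular}.

Braid words are read from left to right. They act on tuples by the Artin rule
\[
\sigma_j:(x_j,x_{j+1})\mapsto(x_j',x_{j+1}')=(x_j^{-1}x_{j+1}x_j,\;x_j),
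\]
and labels travel with the strands. Every admissible link is the closure of a word $\beta$ with a tuple fixed by $\beta$, the $x_j$ being the holonomies of the meridians. A word with a starting tuple is \defemph{regular} if all the tuples along it are. For any $y\in\slg$ the function $h\mapsto(hyh^{-1})_{11}$ is not identically zero. So a generic conjugation makes any finite collection of such words regular.

The Artin rule says that $y_k'=y_k$ for $k\neq j$ and that $x'_{j+1}=x_j$. For regular tuples, \eqref{eq:hol} shows this to be equivalent to $g_k'^\pm=g_k^\pm$ for $k\ne j,j+1$, together with
\begin{equation}\label{eq:classical}
g_j^\pm g_{j+1}^\pm=g_j'^\pm g_{j+1}'^\pm,\qquad g_j^-g_{j+1}^+=g_j'^+g_{j+1}'^- .
\end{equation}

\subsection{Operators and traces}

\begin{prop}\label{prop:S}
For a regular crossing $(c_1,c_2)\to(c_1',c_2')$ there is an isomorphism of modules $S:V_{c_1}\otimes V_{c_2}\to V_{c_1'}\otimes V_{c_2'}$ with $SuS^{-1}=\Sm(u)$ for $u\in\U^{\otimes2}$. It is unique up to a scalar and can locally be chosen continuous in the colors.
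\end{prop}

\begin{proof}
We have $(A+B)^N=A^N+B^N$ whenever $AB=\xi^{\pm2}BA$. So raising each entry of \eqref{eq:three} to the $N$th power gives the same relations for the matrices of $N$th powers. Comparing with \eqref{eq:classical}, we find that $K_2^N+\F_1^NE_2^N$ has the value $\kappa_1\ne0$ at $(c_1',c_2')$, and that $\Sm$ descends to a homomorphism $A_{c_1}\otimes A_{c_2}\to A_{c_1'}\otimes A_{c_2'}$. These are matrix algebras of equal size, so the map is conjugation by an $S$ that is unique up to a scalar. It is $\U$-linear because $\Sm\Delta=\Delta$. It varies continuously because it spans the kernel of a continuous linear system of constant rank.
\end{proof}

We assign $S^{-1}$ to the inverse crossing. A regular word $\beta$ then gives an operator $X=X(\beta)$ by composition.

The \defemph{partial trace} over the last factor is $\ptr(Y\otimes y)=\tr(\varpi y)\,Y$. Since $\varpi$ is a pivot, it preserves $\U$-linearity. If $Z$ is a module endomorphism of $V_{c_1}\otimes\dots\otimes V_{c_n}$, then applying $\ptr$ $n-1$ times leaves a scalar $\langle Z\rangle$, by Schur's lemma. The \defemph{modified trace} is
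\begin{equation}\label{eq:trace}
\mt(Z)=\md(\omega_1)\langle Z\rangle=\frac{\md(\omega_1)}N\tr(PZ),\qquad P=1\otimes\varpi^{\otimes(n-1)},\qquad \md(\omega)=\frac N{\Cb'(\omega)} .
\end{equation}
If $\omega=t+t^{-1}$ then $\md(\omega)=(t-t^{-1})/(t^N-t^{-N})$, as in \cite{M21}.\footnote{At $\omega=-2$ we use the limit $(-1)^{N-1}/N$ of this expression. The value $1$ listed in \cite{M21} belongs to a different normalization, as one sees by testing the torsion theorem on the unknot with holonomy $-1$.} The formula for $\T_N$ in \eqref{eq:def} now makes sense, because it is unchanged when $X$ is rescaled.

\section{Constructing the invariants}\label{sec:inv}

\subsection*{Overview}
We fix each $S$ up to $\Gamma$, and then check the braid relation, gauge invariance and the Markov moves. To handle $\J_N$ and $\T_N$ together, we follow the pair
\[
I(\beta)=\big(\mt(X),\,\mt(X^{-1})\big)\quad\text{modulo}\quad(a,b)\sim(\zeta a,\zeta^{-1}b),\ \ \zeta\in\Gamma .
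\]
The only braiding we compute is the one for diagonal holonomy.

\subsection{The normalization}

Give each module a basis of $K$-eigenvectors. Every eigenspace of $K\otimes K$ then has a basis of $N$ product vectors, and $S$ respects these eigenspaces. Let $D(S)$ be the determinant of one of the resulting $N\times N$ blocks, taken up to sign.

\begin{lem}
$D(S)$ does not depend on the eigenspace.
\end{lem}

\begin{proof}
In the bases $(v_{m-j}\otimes v_j)_j$, the map $\Delta(E)=E_1K_2+E_2$ from one eigenspace to the next is a diagonal matrix plus a weighted cyclic shift. Its determinant is therefore $(-1)^{N-1}(\epsilon_1\kappa_2+\epsilon_2)$. By \eqref{eq:classical} this number is the same on both sides of the crossing. Since $S$ intertwines $\Delta(E)$, the claim holds when the number is nonzero, and in general by continuity.
\end{proof}

\begin{defn}
$S$ is \defemph{normalized} if $D(S)=\pm\gamma$, where $\gamma=\xi^{2\binom N3}$.
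\end{defn}

This determines $S$ up to $\Gamma$, and it implies $\det S=\pm\gamma^N=\pm1$. From now on $X$ is built from normalized braidings.

Suppose we rescale the basis on one segment of the braid by factors with product $r^N$. Then the normalized braidings at its two ends change by $r$ and $r^{-1}$, up to $\Gamma$. So $I(\beta)$ does not depend on the bases. Neither does the ratio, modulo $\Gamma$, of two proportional operators given by words with the same ends. In particular we may always use the locally continuous bases of Lemma \ref{lem:module}.

\begin{lem}\label{lem:diag}
Let $S$ be the normalized braiding on $V_c\otimes V_c$ for a diagonal color $c=(\kappa,0,0,\omega)$. Then $v_0\otimes v_0$ is an eigenvector of $S$, and $\langle S^{-1}\rangle^{-1}=\langle S\rangle\in\Gamma$.
\end{lem}

\begin{proof}
Here $e_0=f_0=0$, and we take indices in $\{0,\dots,N-1\}$. The vector $S(v_0\otimes v_0)$ is killed by $\Sm(E_1)=K_1E_2$ and by $\Delta(E)$. It is thus killed by $E_2$ and $E_1$, so it is a multiple of $v_0\otimes v_0$.

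For the moment, rescale $S$ to fix this vector. Applying $SF_2=F_1K_2^{-1}S$ repeatedly gives $S(v_0\otimes v_j)=\alpha^{-j}v_j\otimes v_0$. Applying $K_1^iE_2^iS=SE_1^i$ to $v_i\otimes v_j$ then gives
\[
S(v_i\otimes v_j)=\alpha^{-i-j}\xi^{2ij}\,v_j\otimes v_i+(\text{terms }v_a\otimes v_b\text{ with }b<i).
\]
By triangularity, only $v_0\otimes v_0$ contributes to $\ptr(S)v_0$, and only $v_{N-1}\otimes v_{N-1}$ contributes to $\ptr(S^{-1})v_{N-1}$. We get $\langle S\rangle=\alpha^{1-N}$ and $\langle S^{-1}\rangle=\alpha^{N-1}$. On the eigenspace $i+j=N-1$ we have $\sum ij=\binom N3$, so $D(S)=\pm\gamma\langle S\rangle^N$.

This identity and $\langle S\rangle\langle S^{-1}\rangle=1$ are unaffected by rescaling. For the normalized $S$ we conclude that $\langle S\rangle^N=\pm1$.
\end{proof}

\begin{lem}\label{lem:braid}
If both words are regular, then $X(\sigma_1\sigma_2\sigma_1)=X(\sigma_2\sigma_1\sigma_2)$ up to $\Gamma$.
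\end{lem}

\begin{proof}
The two sides induce the same algebra isomorphism, so their ratio is a scalar $\theta$. Taking determinants gives $\theta^{N^3}=\pm1$. Thus $\theta^{2N}$ is a continuous function with finitely many values on a connected set of triples, and it is constant. For three equal diagonal colors we can use the same $S$ at all six crossings. Both sides then multiply $v_0^{\otimes3}$ by the same scalar, so the constant is $1$.
\end{proof}

\subsection{Gauge transformations}

The next lemma lets a strand slide off a closed loop. It is a form of the sideways invertibility of \cite{BGPR}.

\begin{lem}\label{lem:slide}
Let $C$ be the operator of a regular crossing of either sign, and let $y$ be any linear endomorphism of its first incoming module. Then
\[
\ptr\big(C(y\otimes1)C^{-1}\big)=\tr(\varpi y)\cdot1 .
\]
\end{lem}

\begin{proof}
Take a positive crossing. By continuity we may assume $\epsilon_1\ne0$. Then $E$ is invertible, and the monomials $y=E^aK^b$ with $0\le a,b<N$ span $A_{c_1}$.

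On any $V_c$ and for $0\le s<N$, the trace $\tr(\varpi E^rK^s)$ vanishes unless $N\mid r$ and $s=N-1$. Now
\[
C(y\otimes1)C^{-1}=(K_1E_2)^a(K_2+\F_1E_2)^b
\]
is a sum of terms with second factor $E^{a+m}K^{b-m}$, where $0\le m\le b$. Such a term survives only if $b=N-1$ and $m=a=0$. So both sides equal $N$ for $y=K^{N-1}$, and both vanish for the other monomials.

For a negative crossing, exchange the roles of $E$ and $\F$. By \eqref{eq:mixed}, $\Sm^{-1}(\F_1)=K_1\F_2$ and $\Sm^{-1}(K_1)=K_2+E_1\F_2$.
\end{proof}

\begin{prop}\label{prop:gauge}
If two conjugate tuples are fixed by $\beta$ and both make it regular, then they give the same $I(\beta)$.
\end{prop}

\begin{proof}
Let $\beta$ fix $x=(x_1,\dots,x_n)$. Add an $(n+1)$st strand and move it to the first position by $\delta=\sigma_n\cdots\sigma_1$ or by $\delta=\sigma_n^{-1}\cdots\sigma_1^{-1}$. Choose its holonomy so that it arrives with a prescribed color $c_0$, of holonomy $x_0=g_0^+(g_0^-)^{-1}$.

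The final tuple is $(x_0,x)$ in the first case and $(x_0,\,x_0xx_0^{-1})$ in the second. Write its colors as $(c_0,c_1',\dots,c_n')$. By \eqref{eq:hol}, the holonomy of $(c_1',\dots,c_n')$ is respectively
\[
(g_0^+)^{-1}x\,g_0^+\qquad\text{or}\qquad(g_0^-)^{-1}x\,g_0^- .
\]

Braid relations turn $\beta\delta$ into $\delta$ followed by $\beta$ on the last $n$ strands. Regularity of all the tuples met on the way is a Zariski open condition on $x_0$. It holds at $x_0=1$, and hence for generic $x_0$. Lemma \ref{lem:braid} now gives
\[
1\otimes X'=\zeta\,C_1\cdots C_n\,(X\otimes1)\,C_n^{-1}\cdots C_1^{-1},\qquad\zeta\in\Gamma,
\]
where $X'$ is the operator of $\beta$ with the colors $c'$, and the crossing $C_j$ acts in positions $j,j+1$.

Apply $\ptr$. By Lemma \ref{lem:slide}, on the right this deletes $C_n^{\pm1}$ and replaces $X$ by $\ptr X$. After $n-1$ such steps we have $\langle X'\rangle=\zeta\langle X\rangle$. In the same way $\langle X'^{-1}\rangle=\zeta^{-1}\langle X^{-1}\rangle$. The labels have not changed, so neither has $I(\beta)$.

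We may perform the two moves in succession for a generic pair of extra colors, since regularity again holds when both extra holonomies are $1$. The resulting products $g^+g^-$ fill a dense open subset of $\operatorname{PGL}_2(\CC)$. So $I(\beta)$ takes the same value at $x$ and at a generic conjugate of $x$. Two conjugate tuples have a generic conjugate in common.
\end{proof}

\subsection{Markov moves}

We use Markov's theorem for links with a representation into a group $G$ \cite[\S4]{GP13}, with the trivial factorization of $G$. We take $G=\slg\times\CC$, where the second factor records the labels. The theorem says that two colored braid words with isotopic closures are related, up to overall conjugation of the tuples, by:
\begin{enumerate}
\item the relations of the braid group;
\item cyclic moves $\beta_1\beta_2\leftrightarrow\beta_2\beta_1$;
\item stabilizations $\big(\beta,(x_1,\dots,x_n)\big)\leftrightarrow\big(\beta\sigma_n^{\pm1},(x_1,\dots,x_n,x_n)\big)$.
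\end{enumerate}

\begin{proof}[Proof of the invariance in Theorem \ref{thm:inv}]
By Proposition \ref{prop:gauge}, $I(\beta)$ is defined for each conjugacy class of fixed tuples, and we may check each move in a gauge where both sides are regular. For (1), the only nontrivial relation is Lemma \ref{lem:braid}. Move (2) is the cyclicity of $\mt$, proved in Proposition \ref{prop:cyclic}.

For (3), take the partial trace over the new strand. This multiplies the two entries of $I(\beta)$ by $\langle S^{\pm1}\rangle$ and $\langle S^{\mp1}\rangle$, where $S$ is the braiding of a regular pair with holonomy $(x,x)$ and equal labels. So we need
\[
\langle S\rangle^{2N}=1,\qquad\langle S\rangle\langle S^{-1}\rangle=1 .
\]
If $x$ is diagonalizable, these follow from Lemma \ref{lem:diag} and from Proposition \ref{prop:gauge} applied to the word $\sigma_1$. They follow for all $x$ by continuity.
\end{proof}

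\section{The quantum double}\label{sec:double}

\subsection*{Overview}
We show that $\mt(X^{-1})$ is the invariant of the mirror image, which completes Theorem \ref{thm:inv}. We then match \eqref{eq:def} with the original definitions.

\subsection{Mirror images}

The \defemph{mirror image} $\overline L$ is the image of $L$ under a reflection, with the orientation, representation and labels carried along.

\begin{prop}
If $I(L)=(a,b)$, then $I(\overline L)=(b,a)$.
\end{prop}

\begin{proof}
By \eqref{eq:EF} there is an anti-automorphism $\psi$ of $\U$ that fixes $K$ and exchanges $E$ with $\F$. It fixes $\Omega$, and $\psi(L^\pm)=sL^\mp s$ for $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Letting $u$ act by the transpose of $\psi(u)$ makes $V_c^*$ into the module of color $\bar c=(\kappa,\phi,\epsilon,\omega)$.

Transpose the relations \eqref{eq:three} satisfied by a braiding $S:(c_1,c_2)\to(c_1',c_2')$. We find that $S^{\mathsf T}$ is a braiding $(\bar c_1',\bar c_2')\to(\bar c_1,\bar c_2)$. It is normalized in the dual bases, since $D(S^{\mathsf T})=D(S)$. Therefore $(X^{-1})^{\mathsf T}$ is the operator of $\beta$ with every crossing switched and every color barred.

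Barring the colors replaces $y_j$ by $sy_j^{-1}s$. Reflection in the plane of the diagram switches the crossings and reverses the loop around the first $j$ strands, whose holonomy is $y_j$. So the new braid closes to $\overline L$. Finally $\psi(\varpi)=\varpi$, so transposition does not change \eqref{eq:trace}.
\end{proof}

\subsection{Comparison with the original definitions}\label{sec:compare}

In \cite{M21} the double acts on the modules $V_c\otimes V_c^*$. Its braiding is the product of $S$ with a braiding of the duals that implements $\mathcal R^{-1}$ followed by the flip, scaled so that the canonical tensors $\sum_jv_j\otimes v^j$ are preserved. The antipode applied in both factors fixes the universal $R$-matrix, so the second braiding is a multiple of $(S^{-1})^{\mathsf T}$. The scaling then forces the product to be $S\otimes(S^{-1})^{\mathsf T}$. The trace used there is the product of the modified traces of the two factors. In the second factor the pivot is $\varpi^{-1}$, which acts on a dual module as $\varpi^{\mathsf T}$. The result is exactly $\mt(X)\mt(X^{-1})$.

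The braidings that define $\J_N$ in \cite{M21} implement $\Sm$ on the same modules as ours. They have determinant $1$ and vary continuously, up to $\Gamma$, over an irreducible family of colors. In matching bases their ratio to ours is therefore a $2N^2$th root of unity whose $2N$th power is constant. Both normalizations give a kink a value in $\Gamma$, so the constant is $1$.

\section{Torsions}\label{sec:torsion}

\subsection*{Overview}
In this section $N=2$ and $\xi=i$. The product $\mt(X)\mt(X^{-1})$ is essentially the trace of a conjugation on a Clifford algebra, which is a determinant on the space of generators. We show that $X$ acts on that space by the Fox Jacobian, and then read off the torsion. The normalization of $X$ plays no role.

\subsection{Fox calculus}

Let $L$ be the closure of a regular word $\beta$ on $n$ strands. The Artin rule expresses the meridians at the start of $\beta$ as words $w_1,\dots,w_n$ in the meridians at the end. The link exterior is simple homotopy equivalent to the $2$-complex of the presentation
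\[
\langle x_1,\dots,x_n\mid w_j=x_j\text{ for }2\le j\le n\rangle .
\]
Let $M=\big(\rho(\partial w_j/\partial x_k)\big)_{j,k=1}^n$ be the matrix of Fox derivatives, with $2\times2$ blocks. Let $M'$ be $M$ without its first block row and column. When $\det(1-x_1)\ne0$, the torsion is Wada's quotient \cite{Wada,Kitano} (see also \cite{Conway}):
\begin{equation}\label{eq:wada}
\tau(L,\rho)=\frac{\det(M'-1)}{\det(1-x_1)} .
\end{equation}

\subsection{The Clifford algebra}

In $A=\End(V_{c_1}\otimes\dots\otimes V_{c_n})$ put
\[
a_j=E_jK_{j+1}\cdots K_n,\qquad b_j=\F_jK_{j+1}\cdots K_n ,
\]
and let $\HH$ be the span of these elements. We write $\Ad Y$ for conjugation by $Y$.

\begin{lem}\label{lem:clifford}
$\HH$ has dimension $2n$. If $Y\in A$ is invertible and $\Ad Y$ preserves $\HH$, then
\[
\tr(Y)\tr(Y^{-1})=\det\big(1+\Ad Y|_\HH\big).
\]
\end{lem}

\begin{proof}
In $A_c$ the element $K$ anticommutes with $E$ and $\F$, and
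\[
E^2=\epsilon,\qquad\F^2=\phi,\qquad E\F+\F E=2(1-\kappa),\qquad E\F-\F E=2i\omega K .
\]
Hence generators with different indices anticommute, and all anticommutators in $\HH$ are scalars. Since $\omega_j\neq0$, the last relation shows by downward induction on $j$ that $\HH$ generates $A$. So $A$ is a quotient of the Clifford algebra of $\HH$, which has dimension $2^{\dim\HH}\le4^n=\dim A$. Thus $\dim\HH=2n$ and $A$ is this Clifford algebra.

The map $\Ad Y$ preserves the filtration by degree, whose associated graded space is $\bigwedge\HH$. Therefore
\[
\tr(Y)\tr(Y^{-1})=\tr(\Ad Y|_A)=\sum_k\tr\big(\textstyle\bigwedge^k\Ad Y|_\HH\big)=\det(1+\Ad Y|_\HH).\qedhere
\]
\end{proof}

\subsection{Affine holonomy}

Consider the group of pairs $(g,u)\in\operatorname{GL}_2(\CC)\times A^2$ with product $(g,u)(g',u')=(gg',u+gu')$. An operator acts on these pairs by conjugating the two entries of $u$, and this respects the product. With $\e_1,\e_2$ the standard column vectors, lift $g_j^\pm$ to
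\[
G_j^+=(g_j^+,\,b_j\e_2),\qquad G_j^-=(g_j^-,\,a_j\e_1).
\]
Define $\hat y_j=(y_j,u_j)$ and $\hat x_j=(x_j,z_j)$ by the formulas \eqref{eq:hol}, with $G$ in place of $g$. Since $g^+$ fixes $\e_2$ and $g^-$ fixes $\e_1$,
\begin{equation}\label{eq:u}
u_j=(b_1+\dots+b_j)\,\e_2-(a_1+\dots+a_j)\,y_j\e_1,\qquad u_j=z_j+x_ju_{j-1}.
\end{equation}
As $(y_j)_{11}\ne0$, the $2n$ entries of $u_1,\dots,u_n$ form a basis of $\HH$, and so do those of $z_1,\dots,z_n$. We stack the latter into a column $z$.

\begin{lem}\label{lem:fox}
$Xz\,X^{-1}=Mz$. In particular $\Ad X$ preserves $\HH$.
\end{lem}

\begin{proof}
We claim that at each crossing $\Ad S$ satisfies the relations \eqref{eq:classical} for the lifts:
\[
\Ad S(G_j^\pm G_{j+1}^\pm)=G_j'^\pm G_{j+1}'^\pm,\qquad\Ad S(G_j^-G_{j+1}^+)=G_j'^+G_{j+1}'^- ,
\]
and $\Ad S(G_k^\pm)=G_k'^\pm$ for the other $k$. This last statement holds because $\Sm$ fixes $K_jK_{j+1}$. The common factor $K_{j+2}\cdots K_n$ is untouched, so for the rest we may take $j=1$ and $n=2$.

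The translation parts of $G_1^+G_2^+$ and $G_1^-G_2^-$ are $\Delta(\F)\e_2$ and $\Delta(E)\e_1$, which $\Sm$ preserves. The translation parts of $G_1^-G_2^+$ and $G_1^+G_2^-$ are
\[
\begin{pmatrix}a_1+\epsilon_1b_2\\ \kappa_1b_2\end{pmatrix}
=\begin{pmatrix}E_1\cdot(K_2+E_1\F_2)\\ K_1\cdot K_1\F_2\end{pmatrix},\qquad
\begin{pmatrix}\kappa_1a_2\\ b_1+\phi_1a_2\end{pmatrix}
=\begin{pmatrix}K_1E_2\cdot K_1\\ (K_2+\F_1E_2)\cdot\F_1\end{pmatrix}.
\]
These are the products of the two entries in each row of the two matrices in \eqref{eq:mixed}. So $\Sm$ sends the first to the second, which proves the claim.

The passage from \eqref{eq:classical} to the Artin rule is valid in any group. Hence $\Ad X(\hat x_j)=w_j(\hat x_1,\dots,\hat x_n)$. The product rule for pairs is the Leibniz rule for Fox derivatives, so the translation part of the right side is $\sum_k\rho(\partial w_j/\partial x_k)\,z_k$.
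\end{proof}

\subsection{Proof of Theorem \ref{thm:torsion}}

Put $k=\kappa_2\cdots\kappa_n$. Here $P=K_2^{-1}\cdots K_n^{-1}$, so $P=k^{-1}P^{-1}$. Also $\md(\omega_1)=1/\omega_1$ and $\omega_1^2=\det(1-x_1)$. By \eqref{eq:trace},
\[
\T_2(L)=\frac{\tr(PX)\,\tr\big((PX)^{-1}\big)}{4k\,\det(1-x_1)} .
\]

Let $\Pi$ be the projection of $\HH$ that fixes $a_1,b_1$ and kills the other $a_j,b_j$. On $\HH$ we have $\Ad P=2\Pi-1$, an involution of determinant $1$. By Lemmas \ref{lem:clifford} and \ref{lem:fox}, the numerator above is
\[
\det\big(1+(2\Pi-1)\Ad X\big)=\det(\Ad X-1+2\Pi)=\det(M-1+2Q),
\]
where $Q$ is defined by $\Pi z=Qz$. The image of $\Pi$ is spanned by the entries of $z_1$, so only the first block column of $Q$ is nonzero.

By \eqref{eq:u} we have $u_n=\Lambda z$ for the block row $\Lambda=(x_n\cdots x_2,\ \dots,\ x_n,\ 1)$. The entries of $u_n$ are combinations of the iterated coproducts of $E$ and $\F$, so they commute with $X$. Thus $\Lambda(M-1)=0$.

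Replace the first block row of $M-1+2Q$ by $\Lambda(M-1+2Q)=2\Lambda Q$. This keeps the determinant, because $\det(x_n\cdots x_2)=1$. We obtain
\[
\begin{pmatrix}2B&0\\ *&M'-1\end{pmatrix},\qquad\text{where }\ \Pi u_n=Bz_1 .
\]
Since $\Pi u_n=b_1\e_2-a_1y_n\e_1$ and $z_1=b_1\e_2-a_1y_1\e_1$, we have $\det B=(y_n)_{11}/(y_1)_{11}=k$. The numerator is therefore $4k\det(M'-1)$, and \eqref{eq:wada} gives $\T_2(L)=\tau(L,\rho)$. \qed

\appendix
\section{Modified traces}\label{sec:trace}

\subsection*{Overview}
The following property of $\mt$ is known. We include a proof, by the method of \cite{BBG,Ha}, to keep the paper self-contained.

\begin{prop}\label{prop:cyclic}
If $f:V\to V'$ and $f':V'\to V$ are module maps between tensor products of modules $V_c$, then $\mt(f'f)=\mt(ff')$.
\end{prop}

\begin{proof}
For $\chi=(\kappa,\epsilon,\phi)$, let $\U_\chi$ be the quotient of $\U$ in which $(K^N,E^N,\F^N)=\chi$. It has the basis $E^aF^bK^m$ with $0\le a,b,m<N$. Let $\lambda$ be $N^2$ times the coefficient of $E^{N-1}F^{N-1}$. Now $E^aF^a$ is $\Omega^a$ plus lower powers of $\Omega$ with coefficients in $\CC[K^{\pm1}]$, so
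\[
\lambda(\Omega^aK^m)=N^2\delta_{a,N-1}\delta_{m,0}\qquad(0\le a,m<N).
\]
For generic $\chi$ there are $N$ colors $c$ over $\chi$, and Lagrange interpolation gives $\lambda=\sum_c\md(\omega)\tr_{V_c}$. Hence $\lambda(uv)=\lambda(vu)$, for all $\chi$ by continuity.

We therefore get a cyclic trace $\mt'$ on finitely generated projective $\U_\chi$-modules: extend an endomorphism by zero to a free module, and apply $\lambda$ to the sum of its diagonal entries. We will show that $\mt=\mt'$. This suffices, because $f=0$ unless $V$ and $V'$ have the same $\chi$.

For a color $c$ over $\chi$, the polynomial
\[
e=\frac{\Cb(\Omega)-\Cb(\omega)}{\Cb'(\omega)\,(\Omega-\omega)}
\]
is a central idempotent with $\U_\chi e=A_c\cong V_c^{\oplus N}$. So $V_c$ is projective and $\mt'(\mathrm{id}_{V_c})=\lambda(e)/N=\md(\omega)$.

Let $W$ be a $\U_{\chi'}$-module with basis $w_i$. Then $\U_\chi\otimes W$ is free over $\U_{\chi\chi'}$ on the vectors $1\otimes w_i$. Indeed they generate, since $u\otimes w=\sum\Delta(u_{(1)})\big(1\otimes\mathsf S(u_{(2)})w\big)$ with $\mathsf S$ the antipode, and the dimensions agree. Moreover
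\[
(\lambda\otimes\mathrm{id})\big((1\otimes\varpi)\Delta(u)\big)=\lambda(u)\cdot1\qquad(u\in\U_{\chi\chi'}),
\]
because for a basis monomial $u$ the only term that can contribute is $E^{N-1}F^{N-1}K^m\otimes K^{N-1+m}$.

Write an endomorphism of $\U_\chi\otimes W$ as $Z(1\otimes w_j)=\sum_i\Delta(u_{ij})(1\otimes w_i)$. The last identity gives
\[
\mt'(\ptr Z)=\lambda\big((\ptr Z)(1)\big)=\sum_j\lambda(u_{jj})=\mt'(Z).
\]
Take $W=V_{c_2}\otimes\dots\otimes V_{c_n}$ and pass to the summand $V_{c_1}$ of $\U_\chi$. We get $\mt'(Z)=\md(\omega_1)\langle Z\rangle=\mt(Z)$.
\end{proof}

\end{document}
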